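\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\field}{\Bbbk}
\newcommand{\pf}{\mathfrak{p}_F}
\newcommand{\minus}{\smallsetminus}
\DeclareMathOperator{\std}{std}

\begin{document}

\title{A short proof of finiteness for standard pairs in semigroup rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Matusevich and Yu that a monomial
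ideal in a positively graded affine semigroup ring, normal or not, has
finitely many standard pairs, and that these can be computed from its
generators. The proof uses only the ascending chain condition and an
elementary fact about cones. It places all standard pairs in an explicit
finite list, and the algorithm is a search through that list. We also recover
the algorithms for passing back to generators and for irreducible
decomposition.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The monomials outside a monomial ideal in a polynomial ring can be arranged
into finitely many translates of coordinate faces. The maximal such translates
are the \emph{standard pairs} of Sturmfels, Trung and Vogel~\cite{STV}, who
used them to bound degrees of projective schemes. They display the associated
primes of the ideal, and they can be computed from its generators~\cite{HS}.

Matusevich and Yu~\cite{MY} carried this notion over to the ring
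$\field[\NN A]$ of a pointed, not necessarily normal, affine semigroup. They
proved that every monomial ideal $I\subseteq\field[\NN A]$ has finitely many
standard pairs \cite[Theorem~3.16]{MY}, and that an algorithm finds them
\cite[Theorem~4.5]{MY}. Their algorithm was implemented by Yu~\cite{Yu}, and
the theory was later extended to graded modules~\cite{MY2}.

The proof of finiteness in~\cite{MY} has several stages. Standard pairs are
grouped into overlap classes, and these are used to build a primary
decomposition of $I$. The number of classes on a face is then identified with
the multiplicity of an associated prime. Finally, Dickson's lemma shows that
each class is finite. The algorithm needs further arguments: it adds one
generator at a time, decomposes differences of translated faces, and refines
the resulting cover until it stabilizes.

In this article both results come from a single observation. Let
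$A=\{a_1,\dots,a_n\}$, and choose $\ell\geq1$ so that each chain of ideals
$(I:t^{ka_i})$ is constant for $k\geq\ell$. If a translate $a+\NN F$ of a face
avoids $I$, and $t^{\ell a_i}$ divides $t^a$, then we may subtract $\ell a_i$
from $a$ and enlarge $F$ to contain $a_i$, and the new translate still avoids
$I$. Hence every standard pair $(a,F)$ has
\[
a=u_1a_1+\dots+u_na_n \qquad\text{with}\qquad 0\leq u_i<\ell .
\]
This proves finiteness, with at most $\ell^n$ pairs on each face
(Theorem~\ref{thm:finite}), and it reduces the computation to a finite search
(Theorem~\ref{thm:compute}). The only auxiliary result is
Lemma~\ref{lem:face}. Overlap classes, primary decomposition and
multiplicities play no part, and neither does the theory of standard pairs
over polynomial rings.

For a polynomial ring, our bound is the familiar fact that the exponents in a
standard pair are smaller than the largest exponent in a generator. For
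semigroup rings, the closest earlier arguments that we know are the proof of
\cite[Theorem~4.1]{MY} and its application to principal ideals in
\cite[Section~3.1]{Yu}. Both pass to standard pairs in a polynomial ring, and
the former contains the idea of enlarging a set of directions to a face, which
we also use.

As applications, we reprove the description of irreducible components and
associated primes by standard pairs (Proposition~\ref{prop:decomposition}),
and the algorithms of \cite[Theorems~4.8 and~4.11]{MY} for generators and for
irreducible decompositions (Theorem~\ref{thm:back}). The latter problem had
been solved for normal semigroups by Helm and Miller~\cite{HM}. We do not
revisit the multiplicity formula of~\cite{MY}, and we make no claim about
running times.

\subsection*{Outline}
Section~\ref{sec:prelim} fixes notation and proves the lemma on faces.
Section~\ref{sec:pairs} proves finiteness and derives the decompositions from
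it. Section~\ref{sec:algorithms} contains the algorithms.

\section{Preliminaries}
\label{sec:prelim}

Let $\field$ be any field and let $\NN=\{0,1,2,\dots\}$. Fix
$A=\{a_1,\dots,a_n\}\subset\ZZ^d\minus\{0\}$ such that the cone
$\RR_{\geq0}A$ contains no line. For $u\in\NN^n$ write $Au=\sum_iu_ia_i$ and
$|u|=\sum_iu_i$. For $B\subseteq A$, let $\NN B$ be the monoid generated by
$B$. The ring $\field[\NN A]=\field[t^{a_1},\dots,t^{a_n}]$ is a finitely
generated $\field$-algebra, so it is Noetherian.

For $a,b\in\NN A$, we say that $a$ \emph{divides} $b$ if $b-a\in\NN A$. For a
monomial ideal $I\subseteq\field[\NN A]$, put
\[
\std(I)=\{a\in\NN A\mid t^a\notin I\}.
\]
This set is closed under taking divisors. Conversely, each subset of $\NN A$
that is closed under taking divisors is $\std(I)$ for a unique monomial ideal
$I$.

A subset $F\subseteq A$ is a \emph{face} if some linear form $\varphi_F$ is
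zero on $F$ and positive on $A\minus F$. Equivalently, $F$ consists of the
elements of $A$ that lie on some face of the cone $\RR_{\geq0}A$. Both
$\varnothing$ and $A$ are faces. The following fact is standard; compare
\cite[Lemma~7.12]{MS}.

\begin{lemma}
\label{lem:face}
Every subset $B\subseteq A$ is contained in a face $G$ such that each element
of $\NN G$ divides an element of $\NN B$.
\end{lemma}

\begin{proof}
Let $s$ be the sum of the elements of $B$, and let $G$ be the face whose cone
contains $s$ in its relative interior. Since $\varphi_G(s)=0$, we have
$B\subseteq G$. If $c\in\NN G$, then $ks-c\in\RR_{\geq0}G$ for some integer
$k\geq1$. This vector is integral, so it is a nonnegative rational combination
of $G$, and $m(ks-c)\in\NN G$ for some integer $m\geq1$. Thus $c$ divides
$mc$, which divides $mks\in\NN B$.
\end{proof}

\begin{example}
\label{ex:running}
We borrow an example from \cite[Example~3.13(ii)]{MY}. Let $a_1=(2,0)$,
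$a_2=(0,1)$ and $a_3=(1,1)$. Then $\field[\NN A]=\field[x^2,y,xy]$ is not
normal, and the faces are $\varnothing$, $\{a_1\}$, $\{a_2\}$ and $A$. For
$I=\langle y^2,xy^2\rangle$, the set $\std(I)$ consists of the elements of
$\NN A$ whose second coordinate is at most $1$.
\end{example}

\section{Standard pairs and decompositions}
\label{sec:pairs}

Throughout this section, $I$ is a monomial ideal in $\field[\NN A]$.

\begin{definition}[{\cite[Definitions~3.1 and~3.3]{MY}}]
A \emph{pair} $(a,F)$ consists of an element $a\in\NN A$ and a face $F$. It
\emph{lies below} the pair $(b,G)$ if $a+\NN F\subseteq b+\NN G$. It is
\emph{proper} for $I$ if $a+\NN F\subseteq\std(I)$. The \emph{standard pairs}
of $I$ are the maximal proper pairs.
\end{definition}

Since $\RR_{\geq0}A$ contains no line, the set $a+\NN F$ determines $a$ and
$F$, so lying below is a partial order.

\subsection{Finiteness}

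For each $i$, the ascending chain of ideals
\[
(I:t^{a_i})\subseteq(I:t^{2a_i})\subseteq(I:t^{3a_i})\subseteq\cdots
\]
stabilizes. Choose $\ell\geq1$ such that all $n$ chains are constant from the
$\ell$th term on, and call $\ell$ a \emph{threshold} for $I$. In terms of
exponents, this says that for all $b\in\NN A$ and all $i$,
\begin{equation}
\label{eq:threshold}
b+\ell a_i\in\std(I)\quad\Longrightarrow\quad
b+ka_i\in\std(I)\ \text{ for all }k\in\NN .
\end{equation}
We can now prove the main theorem.

\begin{theorem}
\label{thm:finite}
Every monomial ideal $I\subseteq\field[\NN A]$ has finitely many standard
pairs. More precisely, let $\ell$ be a threshold for $I$, and let $P$ be the
finite set of proper pairs $(Au,F)$ with $u\in\{0,\dots,\ell-1\}^n$. Then
every proper pair lies below a member of $P$, and the standard pairs of $I$
are exactly the maximal elements of $P$.
\end{theorem}

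\begin{proof}
Let $(Au,F)$ be a proper pair, where $u\in\NN^n$. We show by induction on
$|u|$ that it lies below a member of $P$. If all $u_i<\ell$, it belongs to
$P$. Otherwise, choose $i$ with $u_i\geq\ell$, and put
$b=Au-\ell a_i=A(u-\ell e_i)$, where $e_i$ is the $i$th unit vector. For each
$c\in\NN F$, the element $b+c+\ell a_i=Au+c$ lies in $\std(I)$.
Applying~\eqref{eq:threshold} to $b+c$ gives
\[
b+\NN(F\cup\{a_i\})\subseteq\std(I).
\]
By Lemma~\ref{lem:face}, there is a face $G\supseteq F\cup\{a_i\}$ such that
every element of $b+\NN G$ divides an element of $b+\NN(F\cup\{a_i\})$. Hence
$(b,G)$ is proper. The pair $(Au,F)$ lies below $(b,G)$, because
$\ell a_i+\NN F\subseteq\NN G$, and $(b,G)$ lies below a member of $P$ by
induction.

Thus $P$ is cofinal in the set of proper pairs, so the two sets have the same
maximal elements.
\end{proof}

As $P$ is finite, every proper pair lies below a standard pair. Applying this
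to the pairs $(a,\varnothing)$ gives
\begin{equation}
\label{eq:cover}
\std(I)=\bigcup_{(a,F)\text{ standard}}(a+\NN F).
\end{equation}

\begin{remark}
The bound of $\ell^n$ standard pairs on a face is attained by
$\langle x_1^\ell,\dots,x_n^\ell\rangle$ in $\field[x_1,\dots,x_n]$. Also, the
absence of lines was used only to recover $(a,F)$ from $a+\NN F$. For an
arbitrary affine semigroup, the same proof shows that $\std(I)$ contains only
finitely many maximal sets of the form $a+\NN F$.
\end{remark}

\subsection{Irreducible decomposition}

This subsection is an application, and is not needed for
Theorem~\ref{thm:compute}. For a pair $(a,F)$, let $D(a,F)$ be the set of all
divisors of elements of $a+\NN F$, and let $W(a,F)$ be the monomial ideal with
$\std(W(a,F))=D(a,F)$. These ideals and their irreducibility are well known
\cite[Chapter~11]{MS}; we include a proof for completeness. Let $\pf$ be the
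monomial ideal with $\std(\pf)=\NN F$. It is prime, since its quotient ring is
$\field[\NN F]$.

\begin{lemma}
\label{lem:W}
Let $(a,F)$ be a pair.
\begin{enumerate}[leftmargin=*]
\item A pair $(b,G)$ is proper for $W(a,F)$, or equivalently
$D(b,G)\subseteq D(a,F)$, if and only if $b\in D(a,F)$ and $G\subseteq F$.
\item The ideal $W(a,F)$ is irreducible, and its radical is $\pf$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $D=D(a,F)$, $W=W(a,F)$ and $\varphi=\varphi_F$. We have $0\in D$ and
$D+\NN F\subseteq D$, and $\varphi\leq\varphi(a)$ on $D$. These facts give (1)
and the radical.

We claim that every ideal $J\supsetneq W$ contains an element $t^ag$ with
$0\neq g\in\field[\NN F]$. Take a nonzero $f\in J$ with all its exponents in
$D$. Let $b$ be an exponent of $f$ minimizing $\varphi$, and choose
$c\in\NN A$ with $b+c\in a+\NN F$. Every exponent $e$ of $t^cf$ satisfies
$\varphi(e)\geq\varphi(a)$. If $e\in D$, then $e+q\in a+\NN F$ for some
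$q\in\NN A$. This forces $\varphi(q)=0$, so $q\in\NN F$ and $e\in a+\ZZ F$.
Deleting the terms of $t^cf$ that lie in $W$ therefore leaves an element
$t^ah\in J$ with $h\in\field[\ZZ F]$, and $h\neq0$ because $b+c\in D$.
Multiplying by a suitable monomial of $\field[\NN F]$ proves the claim.

If two ideals strictly containing $W$ contain such elements $t^ag$ and
$t^ag'$, then both contain $t^agg'$. This product is nonzero and has its
exponents in $D$, so it is not in $W$. Hence $W$ is irreducible.
\end{proof}

\begin{proposition}[{compare \cite[Theorem~3.8 and Proposition~3.12]{MY}}]
\label{prop:decomposition}
Among the sets $D(a,F)$ with $(a,F)$ a standard pair of $I$, let
$D_1,\dots,D_r$ be the distinct maximal ones, and let $W_1,\dots,W_r$ be the
corresponding ideals. Then $I=W_1\cap\dots\cap W_r$ is an irredundant
irreducible decomposition. Moreover, $\pf$ is associated to $I$ if and only if
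$F$ is the face of a standard pair of $I$.
\end{proposition}

\begin{proof}
By~\eqref{eq:cover} we have $\std(I)=D_1\cup\dots\cup D_r$, which gives the
decomposition. Suppose that $D_i=D(a,F)$ lies in the union of the other $D_j$,
and let $s$ be the sum of the elements of $F$. Then one $D_j$ with $j\neq i$
contains $a+ks$ for infinitely many $k$. Each element of $D_i$ divides $a+ks$
for all large $k$, so $D_i\subseteq D_j$, a contradiction.

Irreducible ideals are primary, so the associated primes of $I$ are the
radicals of the $W_j$. It remains to show that the face $G$ of any standard
pair $(b,G)$ occurs among them. Choose $D_j=D(a,F)$ containing $D(b,G)$. By
Lemma~\ref{lem:W}(1), we have $G\subseteq F$ and
$b+\NN F\subseteq D_j\subseteq\std(I)$. The maximality of $(b,G)$ gives $G=F$.
\end{proof}

\section{Algorithms}
\label{sec:algorithms}

We use two textbook tools.
\begin{enumerate}[leftmargin=*]
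\item It is decidable whether a system of rational linear equations and
inequalities has a rational solution, and whether it has an integer
solution~\cite{Sch}. In particular, we can list the faces of $A$, and for
$B\subseteq A$ we can test whether a vector lies in $\NN B$.
\item For ideals of $\QQ[x_1,\dots,x_n]$ given by generators, Gr\"obner bases
compute colon ideals and decide equality \cite[Chapters~2 and~4]{CLO}. They
also compute the kernel $I_A$ of the map $x_i\mapsto t^{a_i}$
\cite[Chapter~4]{Stu}.
\end{enumerate}
Thresholds and standard pairs depend only on $\std(I)$, so we may compute over
$\QQ$ whatever $\field$ is.

\begin{theorem}
\label{thm:compute}
Given generators $t^{Av_1},\dots,t^{Av_r}$ of a monomial ideal
$I\subseteq\field[\NN A]$, the following procedure returns its standard pairs.
\begin{enumerate}[leftmargin=*]
\item Put $J=I_A+\langle x^{v_1},\dots,x^{v_r}\rangle$. Find the least
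$\ell\geq1$ such that $(J:x_i^\ell)=(J:x_i^{\ell+1})$ for all $i$.
\item List the pairs $(Au,F)$ with $u\in\{0,\dots,\ell-1\}^n$ such that
$Au+\ell\sum_{a_i\in F}a_i\in\std(I)$.
\item Return the maximal pairs in the list.
\end{enumerate}
\end{theorem}

\begin{proof}
The ideal $(J:x_i^k)$ is the preimage of $(I:t^{ka_i})$. Each term of this
chain is the colon of the previous one by $x_i$, so the chain is constant as
soon as two consecutive terms agree. Hence step (1) terminates and finds a
threshold.

Applying~\eqref{eq:threshold} once for each element of $F$ shows that the
condition in step (2) holds exactly when $(Au,F)$ is proper. So the list is
the set $P$ of Theorem~\ref{thm:finite}, and its maximal elements are the
standard pairs.

The tests in steps (2) and (3) are effective. An element $a\in\NN A$ lies in
$\std(I)$ exactly when $a-Av_j\notin\NN A$ for all $j$. A pair $(a,F)$ lies
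below $(b,G)$ exactly when $a-b\in\NN G$ and $F\subseteq G$, as one sees by
applying $\varphi_G$.
\end{proof}

\begin{example}[Continuation of Example~\ref{ex:running}]
Here $\ell=2$ is a threshold, since $(I:t^{a_1})=I$ and
$t^{2a_2},t^{2a_3}\in I$. Of the eight points $Au$ with $u\in\{0,1\}^3$, six
lie in $\std(I)$:
\[
(0,0),\quad(2,0),\quad(0,1),\quad(2,1),\quad(1,1),\quad(3,1).
\]
Each forms a proper pair with $\varnothing$ and with $F=\{a_1\}$, and with no
other face. The maximal pairs in this list are $((0,0),F)$, $((0,1),F)$ and
$((1,1),F)$.
\end{example}

To go back to generators, we enumerate the monomials of the ideal and use
Theorem~\ref{thm:compute} to tell when to stop. A stopping rule of this kind
is due to Valk and Jantzen \cite[Theorem~2.14]{VJ} for upward closed subsets
of $\NN^n$.

\begin{lemma}
\label{lem:oracle}
Given a procedure that decides whether a pair is proper for a monomial ideal
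$I$, one can compute generators of $I$.
\end{lemma}

\begin{proof}
Testing $(a,\varnothing)$ decides whether $t^a\in I$. For $k=0,1,2,\dots$, let
$I_k\subseteq I$ be generated by the monomials $t^{Au}\in I$ with $|u|\leq k$,
and compute its standard pairs by Theorem~\ref{thm:compute}.
By~\eqref{eq:cover}, we have $I_k=I$ exactly when all of these pairs are
proper for $I$. This happens for some $k$, because $I$ is finitely generated.
\end{proof}

\begin{theorem}
\label{thm:back}
From the standard pairs of a monomial ideal $I\subseteq\field[\NN A]$, one can
compute generators of $I$, and generators of each component in an irredundant
irreducible decomposition of $I$.
\end{theorem}

\begin{proof}
A pair is proper for $I$ exactly when it lies below a standard pair, so
Lemma~\ref{lem:oracle} gives generators of $I$.

The condition $b\in D(a,F)$ says that $b+\NN A$ meets $a+\NN F$, which is an
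integer feasibility problem. By Lemma~\ref{lem:W}(1), we can therefore decide
inclusions among the sets $D(a,F)$, and select the components $W_j$ of
Proposition~\ref{prop:decomposition}. The same test decides whether a pair is
proper for $W_j$, so Lemma~\ref{lem:oracle} gives generators of $W_j$.
\end{proof}

\end{document}
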